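\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm,headsep=1cm]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\g{{\mathfrak g}}
\newcommand\gl{{\mathfrak{gl}}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\spl{{\mathfrak{sp}}}
\newcommand\bb{{\mathfrak b}}
\newcommand\pp{{\mathfrak p}}
\newcommand\ttt{{\mathfrak t}}
\newcommand\C{{\mathfrak C}}
\newcommand\Sh{{\mathcal O}}
\newcommand\eps{\varepsilon}
\newcommand\mdeg{\operatorname{mdeg}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\vtx[5]{\begin{tikzpicture}[baseline=-3pt,scale=1.1]
\draw[dotted] (-0.5,0) node[left] {$\scriptstyle #1$} -- (0.5,0) node[right] {$\scriptstyle #4$};
\draw[dotted] (0,-0.5) node[below] {$\scriptstyle #2$} -- (0,0.5) node[above] {$\scriptstyle #3$};
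#5\end{tikzpicture}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}

\title[Lattice paths and classical commuting varieties]{Lattice paths and the symplectic\\
and orthogonal commuting varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We express the multidegree of the variety of commuting pairs in $\spl_N$ and in $\so_N$ as a
subtraction-free sum over coloured lattice paths in a triangle. The symplectic case involves one
boundary condition, and the orthogonal case a sum over all matchings. The proof degenerates the
commuting variety to varieties of pairs of symmetric or skew-symmetric matrices with triangular
product. As an application, we show that the degree of the commuting variety is
$2^{\dim\g-O(N^{3/2})}$, so that the exponent in the B\'ezout bound is asymptotically correct.
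\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Commuting varieties}\label{sec:intro-commut}
Let $\g$ be a complex reductive Lie algebra of rank $n$. Its {\em commuting variety}\/ is
\[
\C_\g:=\{(A,B)\in\g\times\g:\ [A,B]=0\}
\]
with its reduced structure. By a theorem of Richardson \cite{Ri}, the pairs that lie in a common
Cartan subalgebra are dense in $\C_\g$, which is therefore irreducible of dimension $\dim\g+n$.

A torus of rank $2+n$ acts on $\C_\g$ by scaling $A$ and $B$ and by conjugation. Call
$q_1,q_2,x_1,\ldots,x_n$ the corresponding weights. The equivariant class, or {\em multidegree},
\[
D_\g:=\mdeg\C_\g\in\ZZ[q_1,q_2,x_1,\ldots,x_n]
\]
is homogeneous of degree $\dim\g-n$. Its value at $q_1=q_2=1$, $x_i=0$ is the degree of $\C_\g$.

The case $\g=\gl_n$ is well understood. Knutson \cite{Kn} degenerated $\C_{\gl_n}$ to a component
of a scheme of pairs of matrices with triangular products. Its degree then appeared in the Brauer loop
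model \cite{dGN,DFZJ,KZJ}. Garbali and Zinn-Justin \cite{GZJ} wrote $D_{\gl_n}$ as a sum of products of
linear forms, indexed by lattice paths in a square, with no subtractions; see also \cite{KZJ-gpd}.

Less is known in other types. Ponsaing and Zinn-Justin \cite{PZJ} related multidegrees of schemes with
symplectic symmetry to a Brauer loop model with boundaries. Goyal \cite{Go} gave a root-theoretic
formula for the degree, and found $1825$ for $\g_2$. Equivariant localization gives $D_\g$ in every type, but as a
sum of rational functions over the Weyl group with many cancellations. To our knowledge, no subtraction-free
formula was available outside type $A$. We provide one for the three other infinite families. The
exceptional types are not covered by our method.

\subsection{Lattice paths}\label{sec:intro-lattice}
Fix $N\ge1$ and a sign $\eps$. Given variables $z_1,\ldots,z_N$, put
\[
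\hbar=q_1+q_2\qquad u_{ij}=q_1+z_i+z_j
\]
Consider the part of an $N\times N$ grid that lies weakly below the diagonal, in matrix coordinates.
Row $i$ starts on the left and ends at the point $(i,i)$. Column $j$ starts at the bottom and ends at $(j,j)$.
We call {\em vertices}\/ the points $(i,j)$ with $i>j$.

A {\em configuration}\/ gives each edge a label in $\ZZ_{\ge0}$. Nonzero labels are {\em colours}, drawn as
paths, and $0$ stands for an empty edge. All columns start with the label $0$. The vertex $(i,j)$ must be
of one of the following three types, where $a\ne b$ and either label may be $0$:
\begin{equation}\label{eq:wt}
\begin{array}{c@{\qquad\qquad}c@{\qquad\qquad}c}
\vtx abab{\draw[very thick,red!80!black,rounded corners] (-0.5,0) -- (0,0) -- (0,0.5);
\draw[very thick,blue,rounded corners] (0,-0.5) -- (0,0) -- (0.5,0);}
&
\vtx abba{\draw[very thick,red!80!black] (-0.5,0) -- (0.5,0);
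\draw[very thick,blue] (0,-0.5) -- (0,0.5);}
&
\vtx aaaa{\draw[very thick,red!80!black] (-0.5,0) -- (0.5,0) (0,-0.5) -- (0,0.5);}
\\
\text{turn: }\hbar&\text{crossing: }u_{ij}&\text{contact: }\hbar-u_{ij}
\end{array}
\end{equation}
The weight of each type is written below it. The point $(i,i)$ has a weight that depends on the labels
$a,b$ of the two edges ending there, namely $K^\eps(u_{ii};a,b)$, where
\begin{equation}\label{eq:K}
K^+(u;a,b)=\begin{cases}\hbar-u&a=b\\ \hbar&a\ne b\end{cases}
\qquad\qquad
K^-(u;a,b)=\begin{cases}1&a=b\\ 0&a\ne b\end{cases}
\end{equation}
The weight of a configuration is the product of all these factors. For a word
$\omega=\omega_1\ldots\omega_N$, the {\em partition function} $Z^\eps_\omega$ is the total weight of the
configurations in which row $i$ starts with the label $\omega_i$. It does not change if the colours are renamed.

\begin{ex}
Here is a configuration for $\omega=1122$:
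\begin{center}
\begin{tikzpicture}[scale=0.75]
\foreach\i in {1,...,4}{\draw[dotted] (0.2,-\i) -- (\i,-\i) -- (\i,-4.8);}
\draw[very thick,red!80!black] (0.2,-1) -- (1,-1);
\draw[very thick,red!80!black,rounded corners] (0.2,-2) -- (1,-2) -- (1,-1);
\draw[very thick,blue,rounded corners] (0.2,-3) -- (1,-3) -- (1,-2) -- (2,-2);
\draw[very thick,blue,rounded corners] (0.2,-4) -- (2,-4) -- (2,-2);
\foreach\i in {1,...,4}{\fill (\i,-\i) circle (3pt);}
\end{tikzpicture}
\end{center}
For $\eps=-$ its weight is $\hbar^3u_{41}u_{32}(\hbar-u_{43})$. For $\eps=+$ there is an extra factor
$\prod_{i=1}^4(\hbar-u_{ii})$.
\end{ex}

If $\omega$ contains $r$ colours, then every weight is divisible by $\hbar^r$. Indeed, a colour can first
enter a column only at a turn where it is the left label. If it never enters a column, it reaches the diagonal
along a row and meets a different label there.

\subsection{The multidegree and the degree}\label{sec:intro-main}
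Let $n=\lfloor N/2\rfloor$. We write $Z^\eps_\omega(x)$ for the specialization
\begin{equation}\label{eq:spec}
z_{2k-1}=x_k\qquad z_{2k}=-x_k\quad(k=1,\ldots,n)\qquad\quad z_N=0\ \text{ if $N$ is odd}
\end{equation}
Let $\mathcal M_N$ be the set of words of length $N$ in which $n$ colours occur twice each, taken up to renaming
the colours. If $N$ is odd, the remaining letter is $0$. Thus $\mathcal M_N$ is the set of maximal matchings
of $\{1,\ldots,N\}$.

\begin{thm}\label{thm:main}
The multidegrees of the symplectic and orthogonal commuting varieties are
\begin{align}
\label{eq:sp}
D_{\spl_{2n}}&=\hbar^{-n}\,Z^+_{1122\ldots nn}(x_1,\ldots,x_n)\\
\label{eq:so}
D_{\so_N}&=\frac1{2^n}\sum_{\eta\in\{\pm1\}^n}\ \sum_{\omega\in\mathcal M_N}
\hbar^{-n}\,Z^-_\omega(\eta_1x_1,\ldots,\eta_nx_n)
\end{align}
\end{thm}

At $x=0$ the average over $\eta$ disappears, and each configuration of nonzero weight contributes a monomial in
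$q_1$, $q_2$ and $q_1+q_2$. In particular both degrees are sums of powers of $2$.

\begin{ex}
For $\spl_2$ there are two configurations, and
\[
D_{\spl_2}=(q_2-2x_1)(q_2+2x_1)+q_1(q_1+q_2)
\]
Now put $q_1=q_2=1$, $x=0$. One finds $Z^-_{1122}=20$, $Z^-_{1212}=12$, $Z^-_{1221}=4$, so that
$\deg\C_{\so_4}=9=(\deg\C_{\spl_2})^2$. One also finds $Z^+_{1122}=468$, so that $\deg\C_{\spl_4}=117$.
The words of $\mathcal M_5$, grouped by the position of the letter $0$, contribute $36+116+164+116+36=468$,
as required by the isomorphism $\so_5\cong\spl_4$.
\end{ex}

Since nothing cancels, any subset of configurations gives a lower bound for the degree. This leads to our second result:
\begin{thm}\label{thm:growth}
There is a constant $c$ such that, for $\g=\spl_N$ and for $\g=\so_N$,
\[
2^{\dim\g-cN^{3/2}}\le\deg\C_\g\le2^{\dim\g-n}
\]
\end{thm}

The vertex weights \eqref{eq:wt} are those of \cite{GZJ}, extended to repeated colours. Triangular domains
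of this shape occur in the enumeration of symmetric alternating sign matrices \cite{Ku} and for involution pipe
dreams \cite{HMP}. Our degeneration is modelled on that of \cite{Kn}. To identify the multidegree of its limit we use
Hotta's construction \cite{Ho}, in the way it is used in \cite{KZJ}, together with an interpolation argument of
Korepin's type \cite{Ko}.

\subsection{Plan of the paper}
In \S\ref{sec:lattice} we derive exchange and recurrence relations for the partition functions. In
\S\ref{sec:geom} we introduce varieties $E_\omega$ and show that their multidegrees obey the same relations.
The two families are identified in \S\ref{sec:match}. Theorems~\ref{thm:main} and~\ref{thm:growth} are proved in
\S\ref{sec:commut}.

\section{Partition functions on a triangle}\label{sec:lattice}
We fix $\eps$ and usually omit it from the notation.

\subsection{Yang--Baxter and reflection equations}
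Let $U$ be the vector space with basis the labels. Put $\sigma(a,b)=-1$ if $a=b$ and $\sigma(a,b)=1$ otherwise,
and define operators on $U\otimes U$ by
\[
P(a\otimes b)=\sigma(a,b)\,b\otimes a\qquad\quad\check R(u)=\hbar+uP
\]
The weights \eqref{eq:wt} are the entries of $\check R(u_{ij})$, viewed as a map from
$(\text{left})\otimes(\text{bottom})$ to $(\text{top})\otimes(\text{right})$. A subscript $i$ indicates that an
operator acts on the factors $i,i+1$ of a tensor power of $U$. The $P_i$ satisfy the Coxeter relations of the
symmetric group, which implies the {\em Yang--Baxter equation}
\begin{equation}\label{eq:ybe}
\check R_1(u)\check R_2(u+v)\check R_1(v)=\check R_2(v)\check R_1(u+v)\check R_2(u)
\end{equation}
We regard \eqref{eq:K} as a linear form $K(u)$ on $U\otimes U$.

\begin{lem}\label{lem:refl}
The following {\em reflection equation}\/ holds on $U^{\otimes4}$:
\begin{equation}\label{eq:refl}
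\bigl(K(u-v)\otimes K(u+v)\bigr)\check R_2(u)\check R_1(v)
=\bigl(K(u+v)\otimes K(u-v)\bigr)\check R_2(u)\check R_3(v)
\end{equation}
\end{lem}
\begin{proof}
Let $L(abcd)$ be the value of the left hand side on $a\otimes b\otimes c\otimes d$. Since $K$ and $\sigma$ are
symmetric in the two labels, the value of the right hand side is $L(dcba)$. Moreover $L$ only depends on which of the
four labels coincide. Of the $15$ patterns of coincidences, $7$ are invariant under reversal, and the others form
four pairs. If $\eps=-$, then $L$ vanishes on these four pairs, because some label occurs an odd number of times.

If $\eps=+$, we may take $\hbar=1$ by homogeneity. Put $w=1-u$, $p=w+v$, $m=w-v$. For distinct $a,b,c$ one computes
\begin{align*}
L(aabc)&=(1-v)(p+u)&L(abcc)&=(1+v)(m+u)\\
L(abac)&=1+up+vw&L(abcb)&=1+um+v(1+u)\\
L(aaab)&=(1-v)pw&L(abbb)&=mw+v(m+up)\\
L(aaba)&=(1-v)(p+um)&L(abaa)&=m+up+vmw
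\end{align*}
In each line the two expressions are equal.
\end{proof}

\subsection{Exchange relation}
Let $\tau_i$ exchange the variables $z_i,z_{i+1}$, and let $s_i$ exchange the letters $\omega_i,\omega_{i+1}$ of a word.\begin{prop}\label{prop:exchZ}
For every word $\omega$ and $1\le i<N$,
\begin{equation}\label{eq:exch}
(\hbar+z_i-z_{i+1})\,\tau_iZ_\omega=\hbar Z_\omega+\sigma(\omega_i,\omega_{i+1})\,(z_{i+1}-z_i)\,Z_{s_i\omega}
\end{equation}
\end{prop}
\begin{proof}
Put $v=z_{i+1}-z_i$. The right hand side is the partition function with an extra vertex $\check R(v)$ attached to the
left ends of rows $i,i+1$. Since $u_{i+1,j}=u_{ij}+v$, equation \eqref{eq:ybe} moves this vertex across the columns
$1,\ldots,i-1$. Next, \eqref{eq:refl} with $u=u_{i+1,i}$ turns it into a vertex between the columns $i,i+1$; note that
$u_{ii}=u-v$ and $u_{i+1,i+1}=u+v$. Then \eqref{eq:ybe} moves it down across the rows $i+2,\ldots,N$. These moves exchange
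$z_i$ and $z_{i+1}$ everywhere in the lattice. At the bottom the extra vertex acts on $0\otimes0$ by the scalar $\hbar-v$.
\end{proof}

\subsection{Recurrence relations}
Let $m=2$, or let $m=1$ and $\eps=+$. For $N>m$, write $\omega=\omega'\omega''$ where $\omega''$ consists of the last $m$
letters. The variables attached to $\omega''$ are always $z_{N-m+1},\ldots,z_N$.

\begin{prop}\label{prop:recZ}
On the hyperplane $u_{N,N-m+1}=\hbar$ one has
\begin{equation}\label{eq:rec}
Z_\omega=Z_{\omega'}\,Z_{\omega''}\prod_{j\le N-m<i}u_{ij}
\end{equation}
provided $\omega''$ has no letter $0$. If $m=2$, $\eps=-$ and $\omega_{N-1}\ne\omega_N$, then $Z_\omega$ vanishes on this hyperplane.
\end{prop}
\begin{proof}
A colour that meets only empty edges from below either goes straight, or turns up and leaves the rest of its row empty.

Take $m=1$. The point $(N,N)$ has weight $0$ if both its edges are empty. So the colour $\omega_N$ goes straight to the
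diagonal, which gives \eqref{eq:rec}.

Take $m=2$. The vertex $(N,N-1)$ has weight $0$ if it is empty. So $\omega_N\ne0$, and this colour goes straight
through the first $N-2$ columns. Row $N-1$ then leaves column $N-2$ with a label $a\in\{\omega_{N-1},0\}$, and the last two
columns contribute $Z_{a\omega_N}$. For $b\ne0$ we have $Z^-_{0b}=0$ and
\[
Z^+_{0b}=\hbar^2(\hbar-u_{NN})+\hbar\,u_{N,N-1}(\hbar-u_{N-1,N-1})
\]
which vanishes on the hyperplane because $u_{N-1,N-1}+u_{NN}=2u_{N,N-1}$. Hence only $a=\omega_{N-1}\ne0$ contributes, and
this colour also goes straight through the first $N-2$ columns. This proves \eqref{eq:rec}. The last claim follows
because $Z^-_{ab}=0$ for $a\ne b$.
\end{proof}

\section{Pairs of matrices with triangular product}\label{sec:geom}
\subsection{The varieties $E_\omega$}
Let
\[
V=V_N=\{X\in\gl_N:\ X^T=\eps X\}\qquad d_N=\dim V=\tfrac12N(N+\eps)
\]
The group $GL_N$ acts on $V^2$ by $g\cdot(X,Y)=(gXg^T,\,g^{-T}Yg^{-1})$, and the map
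\[
\mu:V^2\to\gl_N\qquad(X,Y)\mapsto M=XY
\]
is equivariant. We use the diagonal torus of $GL_N$ together with the scalings of $X$ and $Y$. The entries
$X_{ij}$, $Y_{ij}$, $M_{ij}$ then have weights
\[
u_{ij}\qquad\hbar-u_{ij}\qquad\hbar+z_i-z_j
\]
respectively. We treat multidegrees as equivariant Chow classes \cite{EG,MS}. They are additive on cycles and
constant in flat equivariant families, and a proper intersection with a hypersurface multiplies them by the weight of its
equation. We write $B\subset GL_N$ and $\bb\subset\gl_N$ for the {\em lower}\/ triangular matrices.

Call a word {\em admissible}\/ if
\begin{itemize}
\item for $\eps=+$: it has no letter $0$;
\item for $\eps=-$: each of its colours occurs exactly twice, and $0$ occurs at most once.
\end{itemize}
Let $\omega$ be admissible, with $r=r(\omega)$ colours. Let $\ttt_\omega$ be the set of matrices
$\diag(t_{\omega_1},\ldots,t_{\omega_N})$, where $t_0=0$ and the $r$ other parameters $t_c$ are nonzero and distinct.
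The conjugates of these matrices form a smooth locally closed subvariety $\Sh=\Sh_\omega$ of $\gl_N$, and the conjugation map
$GL_N\times\ttt_\omega\to\Sh$ is smooth and surjective. Define
\[
E^\circ_\omega=\{(X,Y)\in V^2:\ XY\in\Sh\cap\bb\text{ and the diagonal of }XY\text{ lies in }\ttt_\omega\}
\]
and let $E_\omega$ be its closure in $V^2$.

\begin{lem}\label{lem:smooth}
The map $\mu^{-1}(\Sh)\to\Sh$ is smooth and surjective, where the inverse image is scheme-theoretic. The map
$E^\circ_\omega\to\ttt_\omega$ is smooth, with irreducible fibres of dimension $d_N$. In particular $E_\omega$ is irreducible of
dimension $d_N+r$.
\end{lem}
\begin{proof}
By equivariance it suffices to look at the equation $XY=t$ with $t\in\ttt_\omega$. Transposing gives $YX=t$. Hence $X$ and $Y$
commute with $t$, so they are block diagonal, with one block for each letter. The block $X_c$ of a colour $c$ is any invertible
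matrix with $X_c^T=\eps X_c$, and $Y_c=t_cX_c^{-1}$. The blocks of the letter $0$ are skew-symmetric of size $1$, so they vanish.
This description is valid over any $\CC$-algebra. Thus $\mu$ is a trivial fibration over $\ttt_\omega$, with smooth irreducible fibre.

A semisimple element of $\bb$ is $B$-conjugate to its diagonal. The $B$-orbit of $t$ has dimension
$\#\{i>j:\omega_i\ne\omega_j\}$. Adding the dimension of the space of block diagonal $X$ gives $d_N$.
\end{proof}

The next lemma will exclude unwanted components.
\begin{lem}\label{lem:dim}
\begin{enumerate}[(a)]
\item The pairs in $\mu^{-1}(\bb)$ for which $XY$ has a given characteristic polynomial form a set of dimension at most $d_N$.
\item Let $W\subset\gl_N$ be a closed subset for which the bound in {\rm(a)} holds with $W$ in place of $\bb$. Then
$\mu^{-1}(W\cap\overline\Sh)$ has dimension at most $d_N+r$, and each of its irreducible subvarieties of that dimension meets $\mu^{-1}(\Sh)$.
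\end{enumerate}
\end{lem}
\begin{proof}
(a) There are finitely many possible diagonals, so we may fix the diagonal of $XY$. The group $B$ has finitely many orbits on $V$:
simultaneous row and column operations bring any $X$ to a matrix with entries $0,\pm1$ and at most one nonzero entry in each row.
For fixed $X$, the difference $Y$ of two solutions makes $XY$ strictly lower triangular. Therefore
\[
\tr\bigl((\xi X+X\xi^T)Y\bigr)=2\tr(\xi XY)=0\qquad\text{for all }\xi\in\bb
\]
which says that $Y$ is conormal to the orbit of $X$. So the part lying over each orbit has dimension at most $d_N$.

(b) The characteristic polynomials of elements of $\overline\Sh$ lie in an irreducible variety of dimension $r$. This gives the
bound, and shows that a subvariety of dimension $d_N+r$ dominates that variety. Finally, an element of $\overline\Sh$ with the
characteristic polynomial of an element of $\Sh$ belongs to $\Sh$, since dimensions of eigenspaces cannot drop in a limit.
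\end{proof}

For admissible $\omega$ we set
\[
F_\omega:=\hbar^{r(\omega)}\mdeg E_\omega
\]
Like $Z_\omega$, it is a homogeneous polynomial of degree $d_N$.

\subsection{Exchange relation}
\begin{prop}\label{prop:exchF}
The polynomials $F_\omega$ satisfy \eqref{eq:exch}.
\end{prop}
\begin{proof}
Let $G_2\cong GL_2$ act on the coordinates $i,i+1$, and put $B_2=B\cap G_2$. By the {\em block}\/ of $M$ we mean its
submatrix in rows and columns $i,i+1$.

If $\omega_i=\omega_{i+1}$, the block is scalar on $E^\circ_\omega$, by semisimplicity. Hence $E_\omega$ is $G_2$-stable and
$\tau_iF_\omega=F_\omega$, which is \eqref{eq:exch} in this case.

Suppose $\omega_i\ne\omega_{i+1}$, and consider the projective morphism $\pi:G_2\times^{B_2}E_\omega\to V^2$. Localization on
$G_2/B_2=\mathbb P^1$ shows that the pushforward of the fundamental class is
\[
\frac{\mdeg E_\omega-\tau_i\mdeg E_\omega}{z_i-z_{i+1}}
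\]
We compute the pushforward of the divisor of the function $M_{i,i+1}\circ\pi$. This divisor has dimension $d_N+r$ and is mapped into
$\mu^{-1}(\bb\cap\overline\Sh)$. By Lemma~\ref{lem:dim}, only the components meeting $G_2\times^{B_2}E_\omega^\circ$ contribute.

Over $E^\circ_\omega$ the block has two distinct eigenvalues. At the point $[g,(X,Y)]$, our function is a unit times a quadratic form in
the vector $g^{-1}e_{i+1}$, whose two simple zeros are the eigenlines of the block of $XY$. The first zero is $g\in B_2$, and maps
isomorphically onto $E^\circ_\omega$. The second maps isomorphically onto $E^\circ_{s_i\omega}$. Therefore
\[
F_\omega+F_{s_i\omega}=(\hbar+z_i-z_{i+1})\,\frac{F_\omega-\tau_iF_\omega}{z_i-z_{i+1}}
\]
which is equivalent to \eqref{eq:exch}.
\end{proof}

\subsection{Recurrence relations}
\begin{prop}\label{prop:recF}
For admissible $\omega$, Proposition~\ref{prop:recZ} holds with $F$ in place of $Z$. Here $F_{\omega''}$ is read as $0$ if
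$\eps=-$ and $\omega_{N-1}\ne\omega_N$.
\end{prop}
\begin{proof}
Let $Y_0\in V$ have entry $1$ in position $(N,N-m+1)$, and no other nonzero entry except in the transposed position. The hyperplane
$u_{N,N-m+1}=\hbar$ corresponds to a subtorus that fixes $(0,Y_0)$. The multidegree for this subtorus can therefore be computed in any invariant
neighbourhood of $(0,Y_0)$. We take the open set $\Omega$ where the bottom right $m\times m$ block $Y''$ of $Y$ is invertible.

Each point of $\Omega$ can be written uniquely as
\[
(X,Y)=\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}\cdot
\left(\begin{pmatrix}X'&\eps C^T\\ C&X''\end{pmatrix},\begin{pmatrix}Y'&0\\ 0&Y''\end{pmatrix}\right)
\]
This provides equivariant coordinates $X',Y',X'',Y'',C,\beta$. The entries of $C$ have the weights $u_{ij}$ with $j\le N-m<i$.
The top right block of $XY$ is $\eps C^TY''$, so $C=0$ on $E_\omega\cap\Omega$. On that locus, $XY$ is $B$-conjugate to
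$\diag(X'Y',X''Y'')$, and $X''Y''$ is its bottom right block.

If $\eps=-$, then $X''Y''$ is a product of two skew-symmetric $2\times2$ matrices, hence scalar. So $E_\omega$ misses $\Omega$ when
$\omega_{N-1}\ne\omega_N$, and its multidegree vanishes on the hyperplane.

In all other cases $\omega'$ and $\omega''$ are admissible. Let $k$ be the number of colours that they share, so that
$r(\omega)=r(\omega')+r(\omega'')-k$. Inside $E_{\omega'}\times E_{\omega''}$, let $E$ be defined by the $k$ equations $t'_c=t''_c$
which say that each shared colour has the same eigenvalue in both factors. These equations have weight $\hbar$. Every component of $E$ has
dimension at least $d_{N-m}+d_m+r(\omega)$, so by Lemma~\ref{lem:dim}(a) it dominates $\ttt_\omega$. By Lemma~\ref{lem:smooth}, $E$ is
irreducible, generically reduced and of codimension $k$. In our coordinates $E_\omega\cap\Omega$ is given by $C=0$ and
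$(X',Y',X'',Y'')\in E$. On the hyperplane we thus obtain
\[
\mdeg E_\omega=\hbar^k\,\mdeg E_{\omega'}\,\mdeg E_{\omega''}\prod_{j\le N-m<i}u_{ij}
\]
and it remains to multiply by $\hbar^{r(\omega)}$.
\end{proof}

\section{Identification of the partition functions}\label{sec:match}
\begin{prop}\label{prop:match}
For every admissible word, $F_\omega=Z_\omega$.
\end{prop}
\begin{proof}
We first check the cases $N\le2$. For the words $1$ (with $\eps=+$) and $0$, $11$ (with $\eps=-$), we have $E_\omega=V^2$ and
$Z_\omega=\hbar^r$. Two words remain, both with $\eps=+$. The variety $E_{12}$ is the hypersurface $M_{12}=0$, and
\[
Z^+_{12}=\hbar^2(\hbar-u_{22})+\hbar^2u_{21}=\hbar^2(\hbar+z_1-z_2)
\]
The variety $E_{11}$ is the locus where
$\left(\begin{smallmatrix}X_{11}&X_{12}&X_{22}\\ Y_{22}&-Y_{12}&Y_{11}\end{smallmatrix}\right)$
has rank at most one. The usual degeneration of this locus to three coordinate subspaces gives
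\[
\mdeg E_{11}=u_{11}u_{21}+u_{11}(\hbar-u_{11})+(\hbar-u_{21})(\hbar-u_{11})
=(\hbar-u_{11})(\hbar-u_{22})+\hbar u_{21}
\]
which is $\hbar^{-1}Z^+_{11}$.

Now let $N\ge3$, and put $\Delta_\omega=F_\omega-Z_\omega$. By induction and Propositions~\ref{prop:recZ} and~\ref{prop:recF}, all the
$\Delta_\omega$ are divisible by $\hbar-u_{N,N-1}$, and also by $\hbar-u_{NN}$ if $\eps=+$.

By Propositions~\ref{prop:exchZ} and~\ref{prop:exchF}, the $\Delta_\omega$ satisfy \eqref{eq:exch}. If a form $\hbar-u_{jk}$ divides all the
$\Delta_\omega$, it therefore divides all the $\tau_i\Delta_\omega$, since it is not proportional to $\hbar+z_i-z_{i+1}$. So the set of such
forms is stable under permutations of the $z_i$. It thus contains all $\hbar-u_{jk}$ with $j>k$, and also those with $j=k$ if $\eps=+$.

These are $d_N$ pairwise non-proportional forms, so $\Delta_\omega$ is a constant multiple of their product. But $r(\omega)\ge1$, so
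$\Delta_\omega$ is also divisible by $\hbar$. Hence $\Delta_\omega=0$.
\end{proof}

\begin{cor}\label{cor:distinct}
$Z^+_{12\ldots N}=\hbar^N\prod_{i<j}(\hbar+z_i-z_j)$.
\end{cor}
\begin{proof}
For this word $\Sh$ is open in $\gl_N$. The equations $M_{ij}=0$, $i<j$, define a scheme all of whose components have dimension at least $d_N+N$.
By Lemmas~\ref{lem:smooth} and~\ref{lem:dim}, it is a generically reduced complete intersection supported on $E_{12\ldots N}$.
\end{proof}

\section{Degeneration of the commuting variety}\label{sec:commut}
\subsection{The limit}
Take $\eps=+$ for $\spl_N$ and $\eps=-$ for $\so_N$. We group the indices in blocks $\{2k-1,2k\}$, with a last block $\{N\}$ if $N$ is odd.
Let $J$ be the block diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\ -\eps&0\end{smallmatrix}\right)$, and last block $(1)$ if $N$ is
odd. Put $M^\dagger=J^{-1}M^TJ$, so that $\g=\{A:A^\dagger=-A\}$.

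The map $(X,Y)\mapsto(XJ,J^{-1}Y)$ is an isomorphism from $V^2$ to $\g^2$. It is equivariant for the subtorus given by
\eqref{eq:spec}, which we use from now on. The product of $XJ$ and $J^{-1}Y$ is $M=XY$, and their product in the opposite order is $M^\dagger$. Thus, as a set,
\[
\C_\g=\{(X,Y)\in V^2:\ M=M^\dagger\}
\]
Let $\Sh$ be attached to the word $1122\ldots nn$, followed by $0$ if $N$ is odd. A general pair in a Cartan subalgebra has $M\in\Sh$. By
Richardson's theorem, $\C_\g\cap\mu^{-1}(\Sh)$ is dense in $\C_\g$.

Let $\gamma(s)\in GL_N$ act by the scalar $s^{-k}$ on the $k^{\rm th}$ block. Writing $M_{[k,l]}$ for the blocks of a matrix, define linear spaces
\[
W_s=\{M:\ M_{[k,l]}=s^{2(l-k)}(M^\dagger)_{[k,l]}\text{ for all }k\le l\}\qquad s\in\CC
\]
Then $W_1$ is the space of self-adjoint matrices, and $W_s=\gamma(s)W_1\gamma(s)^{-1}$ for $s\ne0$. The space $W_0$ consists of the elements of $\pp$
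whose diagonal blocks are self-adjoint, where $\pp$ is the algebra of block lower triangular matrices. A $2\times2$ block is self-adjoint when it
is scalar (for $\eps=+$), or when its two diagonal entries agree (for $\eps=-$).

\begin{lem}\label{lem:W0}
The bound of Lemma~\ref{lem:dim}{\rm(a)} holds with $W_0$ in place of $\bb$.
\end{lem}
\begin{proof}
If $\eps=+$, then $W_0\subset\bb$. Let $\eps=-$, and fix a characteristic polynomial. Divide the corresponding part of $\mu^{-1}(\pp)$ into finitely
many strata, according to the conjugacy classes of the diagonal blocks of $M$. The block diagonal group acts transitively on the product of these classes.
So a stratum maps to this product with isomorphic fibres.

A scalar class in $\gl_2$ is a point, which is both triangular and self-adjoint. Any other class is a surface, which meets the lower triangular
matrices in a curve and the self-adjoint ones in a curve. Hence each stratum meets $\mu^{-1}(W_0)$ and $\mu^{-1}(\bb)$ in sets of the same dimension.
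\end{proof}

\begin{prop}\label{prop:limit}
As $s\to0$, the limit of the cycle $[\gamma(s)\cdot\C_\g]$ is the closure of $\mu^{-1}(\Sh\cap W_0)$, with all multiplicities equal to $1$.
\end{prop}
\begin{proof}
The limit has pure dimension $d_N+n$ and is supported in $\mu^{-1}(W_0\cap\overline\Sh)$. By Lemmas~\ref{lem:dim} and~\ref{lem:W0}, each of its components meets
$\mu^{-1}(\Sh)$. Over $\Sh$ the map $\mu$ is smooth, so it commutes with flat limits and preserves reducedness. The scheme $\Sh\cap W_1$ is smooth, being the
fixed locus of the involution $\dagger$ of $\Sh$. It therefore suffices to show that the flat limit $\Gamma$ of $\Sh\cap W_s$ in $\Sh$ is smooth and equal to $\Sh\cap W_0$.

Certainly $\Gamma$ is a closed subscheme of $\Sh\cap W_0$. Let $M_0\in\Sh\cap W_0$ be block diagonal, so that $M_0\in W_s$ for all $s$. The tangent space
$T=T_{M_0}\Sh$ is graded by $\gamma$, and $\dagger$ preserves $T$ and reverses the grading. It follows that
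\[
\dim(T\cap W_0)=\dim(T\cap W_1)=\dim_{M_0}(\Sh\cap W_1)\le\dim_{M_0}\Gamma
\]
The first term is the dimension of the tangent space of $\Sh\cap W_0$. Hence the two schemes coincide, and are smooth, near $M_0$.

Both schemes are $\gamma$-stable. The $\gamma$-orbit of any point of $\Sh\cap W_0$ has such a point $M_0$ in its closure, namely its block diagonal part.
The conclusion therefore holds everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $\gamma$ commutes with the torus, $D_\g$ is the multidegree of the limit in Proposition~\ref{prop:limit}.

If $\eps=+$, then $\mu^{-1}(\Sh\cap W_0)=E^\circ_{1122\ldots nn}$, and \eqref{eq:sp} follows from Proposition~\ref{prop:match}.

Let $\eps=-$. The variety $\Sh\cap\pp$ is a disjoint union of smooth irreducible varieties $\Sigma$, which record how the eigenvalues are
distributed among the diagonal blocks. For each $\Sigma$, let $\widehat E_\Sigma$ be the closure of $\mu^{-1}(\Sigma)$, and let $I_\Sigma$ be the set of $k$ for which
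the $k^{\rm th}$ diagonal block has two distinct eigenvalues. The other diagonal blocks are scalar. The dimension of $\widehat E_\Sigma$ is $d_N+n+|I_\Sigma|$.
Since $\widehat E_\Sigma$ is stable under the block diagonal group, its multidegree is an even function of each $x_k$.

We cut $\widehat E_\Sigma$ by two different systems of equations, indexed by $k\in I_\Sigma$:
\begin{itemize}
\item the equations $M_{2k-1,2k-1}=M_{2k,2k}$, of weight $\hbar$, which define $\widehat E_\Sigma\cap\mu^{-1}(W_0)$;
\item the equations $M_{2k-1,2k}=0$, of weight $\hbar+2x_k$, which define $\widehat E_\Sigma\cap\mu^{-1}(\bb)$.
\end{itemize}
By Lemmas~\ref{lem:dim} and~\ref{lem:W0}, both intersections are proper and all their components meet $\mu^{-1}(\Sigma)$. They are transverse there. Indeed, a regular
semisimple class in $\gl_2$ has the equation $h^2+bc=\text{const}\ne0$ in terms of the traceless part $\left(\begin{smallmatrix}h&b\\ c&-h\end{smallmatrix}\right)$,
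and it is transverse both to $h=0$ and to $b=0$.

The components of the closure of $\mu^{-1}(\Sh\cap\bb)$ are the $E_\omega$ with $\omega\in\mathcal M_N$. Consequently
\[
D_{\so_N}=\sum_\Sigma\hbar^{|I_\Sigma|}\mdeg\widehat E_\Sigma
\qquad\quad
\sum_{\omega\in\mathcal M_N}\mdeg E_\omega=\sum_\Sigma\mdeg\widehat E_\Sigma\prod_{k\in I_\Sigma}(\hbar+2x_k)
\]
Averaging the second expression over the signs of the $x_k$ produces the first. Together with Proposition~\ref{prop:match}, this proves \eqref{eq:so}.\qed

\subsection{Proof of Theorem~\ref{thm:growth}}
The variety $\C_\g$ has codimension $\dim\g-n$ and is cut out by quadrics as a set. It is therefore a component of the intersection of $\dim\g-n$ general linear combinations of
these quadrics, and B\'ezout's theorem gives the upper bound.

For the lower bound we set $q_1=q_2=1$ and $z=0$. Turns then have weight $2$, and all other vertices have weight $1$. Let $Z^\circ_\omega$ be the partition function with the
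factors \eqref{eq:K} omitted, so that $Z^+_\omega\ge Z^\circ_\omega$. By Corollary~\ref{cor:distinct},
\begin{equation}\label{eq:start}
Z^\circ_{12\ldots M}\ge2^{M(M-1)/2}
\end{equation}
for any size $M$. We shall turn configurations with distinct colours into configurations of the kind counted in Theorem~\ref{thm:main}, in a slightly larger triangle.

\subsubsection{Merging colours}
In a configuration for the word $12\ldots M$, each colour forms one path with fewer than $M$ vertices. Suppose that a rule divides the paths of each such configuration into at
most $L$ groups. A {\em merging}\/ consists in erasing one path from each group of odd size, by relabelling it $0$, and then pairing the remaining paths within each group.
Both paths of a pair receive the smaller of their two colours. The result is again a configuration, in which the vertices whose labels have become equal are contacts.

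\begin{lem}\label{lem:merge}
There is a word $\omega$ such that the configurations for $\omega$ that arise by merging contribute at least
\[
\Lambda:=2^{M(M-1)/2-4LM}(M+1)^{-2M}
\]
to $Z^\circ_\omega$.
\end{lem}
\begin{proof}
In a group of $p$ paths, $p\ge2$ even, there are at most $pM/2$ vertices where two of the paths meet. A uniformly random pairing joins two given paths with probability $1/(p-1)$.
So there is a pairing for which partners meet at no more than $M$ vertices. Choose such a merging for each configuration.

The labels become equal at no more than $2LM$ vertices: at most $LM$ meetings of partners, and at most $LM$ vertices on erased paths. So the weight drops by a factor of at most $2^{2LM}$.
The original configuration can be recovered from the merged one, given the relabelling, the erased paths, and a choice between turn and crossing at each meeting of partners.
This leaves at most $(M+1)^M2^{2LM}$ possibilities. Finally, there are at most $(M+1)^M$ words $\omega$. Now use \eqref{eq:start}.
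\end{proof}

Let $N$ be large, and let $k$ be an even integer with $\sqrt N\le k<\sqrt N+2$. In both cases below, $M$ is a multiple of $k$ with $M=N-O(\sqrt N)$, and $L=O(\sqrt N)$. Thus
\[
\log_2\Lambda=\dim\g-O(N^{3/2})
\]
By Theorem~\ref{thm:main}, it is enough to prove that $2^n\deg\C_\g\ge\Lambda$.

\subsubsection{The symplectic case}
Take $L=\lfloor N/k\rfloor-2$ and $M=kL$. Group the paths according to their starting rows, in consecutive intervals of length $k$. No path is erased. In the word $\omega$ of
Lemma~\ref{lem:merge}, each interval of length $k$ consists of $k/2$ colours occurring twice.

We fix the first $N-M-k$ columns of a configuration for $1122\ldots nn$. In the first $N-M-2k$ columns, an even number, all rows go straight. Divide the remaining rows into consecutive
intervals $I_0,\ldots,I_{L+1}$ of length $k$. For $1\le l\le L$, choose a bijection $I_{l+1}\to I_l$ that rearranges the letters of $I_{l+1}$ into the $l^{\rm th}$ interval of $\omega$, up to renaming the colours.
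Composing these bijections gives $k$ disjoint chains of rows, each going from $I_{L+1}$ up to $I_1$.

Assign the next $k$ columns to these $k$ chains. In each column, put a turn on the rows of its chain and a crossing on the other rows, except where equal labels force a contact.
The column picks up the letter in the lowest row of its chain, and moves each letter of the chain one step up. After these $k$ columns, the rows of $I_0$ have ended, and the other rows carry
$\omega$ followed by $k$ zeros. All the weights used so far are at least $1$, and empty rows at the bottom have weight $1$. Hence
\[
2^n\deg\C_{\spl_N}=Z^+_{1122\ldots nn}\ge Z^+_\omega\ge\Lambda
\]

\subsubsection{The orthogonal case}
Let $M$ be the largest multiple of $k$ with $M+2k+2M/k\le N$, and put $L=2M/k$. Number the $2M$ edges ending on the diagonal in the order row $1$, column $1$, row $2$, column $2$, and so on. Divide them into
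$L$ consecutive intervals of length $k$, and group the paths according to the interval where they end. The word $\omega$ of Lemma~\ref{lem:merge} has at most $L$ zeros. In a merged configuration,
every label, including $0$, occurs an even number of times in each interval.

Now move the diagonal $k$ steps outwards, by adding $k$ rows at the top and $k$ columns on the right, all starting with the label $0$. The new vertices form $k$ layers parallel to the diagonal.
The layers join the positions $(2j-1,2j)$ and the positions $(2j,2j+1)$ alternately. A turn leaves the two labels in place, and a crossing swaps them.
This is the odd-even transposition network, in which $k$ layers can realize any permutation of $k$ consecutive positions \cite[\S5.3.4]{Knuth}. We use it inside each interval to bring equal labels to all pairs of positions $(2j-1,2j)$.
Since $k$ is even, these are the pairs that meet on the new diagonal. So every merged configuration extends to one of at least the same weight for $\eps=-$, and
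\[
Z^-_{0\ldots0\,\omega}\ge\Lambda\qquad(k\text{ initial zeros})
\]

Two operations on a word cannot decrease $Z^-$:
\begin{itemize}
\item Put a $0$ in front. For this, let all rows go straight through the new first column.
\item Replace a letter $0$ by a new colour, and put the same colour in front. For this, let that colour turn up in the new first column and cross the rows above it, while all other rows go straight.
\end{itemize}
Applying the second operation at most $k+L$ times removes all zeros, and gives a word of even length at most $N$ in which each colour occurs twice. Alternating the two operations then increases the length to exactly $N$.
The result is a word of $\mathcal M_N$ with $Z^-\ge\Lambda$, so $2^n\deg\C_{\so_N}\ge\Lambda$ by \eqref{eq:so}.\qed

\begin{thebibliography}{DFZJ06}

\bibitem[dGN05]{dGN}
J.~de~Gier and B.~Nienhuis, \emph{Brauer loops and the commuting variety}, J. Stat. Mech. (2005), P01006.

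\bibitem[DFZJ06]{DFZJ}
P.~Di~Francesco and P.~Zinn-Justin, \emph{Inhomogeneous model of crossing loops and multidegrees of some algebraic varieties}, Comm. Math. Phys. \textbf{262} (2006), 459--487.

\bibitem[EG98]{EG}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[GZJ21]{GZJ}
A.~Garbali and P.~Zinn-Justin, \emph{Shuffle algebras, lattice paths and the commuting scheme}, arXiv preprint, October 2021.

\bibitem[Goy26]{Go}
P.~Goyal, \emph{The commuting scheme of $\mathfrak g_2$ and a degree formula for commuting schemes}, 2026, arXiv:2610.05018.

\bibitem[HMP22]{HMP}
Z.~Hamaker, E.~Marberg and B.~Pawlowski, \emph{Involution pipe dreams}, Canad. J. Math. \textbf{74} (2022).

\bibitem[Hot84]{Ho}
R.~Hotta, \emph{On Joseph's construction of Weyl group representations}, Tohoku Math. J. \textbf{36} (1984), 49--74.

\bibitem[Knu98]{Knuth}
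D.~E. Knuth, \emph{The art of computer programming, vol.~3: Sorting and searching}, second ed., Addison-Wesley, 1998.

\bibitem[Knu05]{Kn}
A.~Knutson, \emph{Some schemes related to the commuting variety}, J. Algebraic Geom. \textbf{14} (2005), 283--294.

\bibitem[KZJ07]{KZJ}
A.~Knutson and P.~Zinn-Justin, \emph{A scheme related to the Brauer loop model}, Adv. Math. \textbf{214} (2007), 40--77.

\bibitem[KZJ24]{KZJ-gpd}
A.~Knutson and P.~Zinn-Justin, \emph{Generic pipe dreams, lower-upper varieties, and Schwartz--MacPherson classes}, arXiv preprint, 2024.

\bibitem[Kor82]{Ko}
V.~Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. \textbf{86} (1982), 391--418.

\bibitem[Kup02]{Ku}
G.~Kuperberg, \emph{Symmetry classes of alternating-sign matrices under one roof}, Ann. of Math. \textbf{156} (2002), 835--866.

\bibitem[MS05]{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics, vol.~227, Springer, 2005.

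\bibitem[PZJ16]{PZJ}
A.~Ponsaing and P.~Zinn-Justin, \emph{Type $\widehat C$ Brauer loop schemes and loop model with boundaries}, Ann. Inst. Henri Poincar\'e D \textbf{3} (2016).

\bibitem[Ric79]{Ri}
R.~W. Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. \textbf{38} (1979), 311--327.

\end{thebibliography}
\end{document}
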